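# Likelihood inference for general Harris recurrent Markov processes

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study inference for Markov processes that are only assumed to be Harris recurrent. We first show that every martingale additive functional that is square integrable under the invariant measure is asymptotically normal when divided by the square root of an occupation time. The result holds in discrete and in continuous time. It needs no condition on the return times, so it removes the regular variation assumption on which the existing distribution theory rests. We then obtain asymptotic normality of minimum contrast estimators, Wilks' theorem and local asymptotic mixed normality along subsequences. We also find the limit law of the Wei–Winnicki estimator of the immigration mean in a recurrent critical branching process. At the recurrence boundary, where the integrability condition fails, this law is not a centred normal law.

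## 1. Introduction

Suppose that we observe a Markov chain $X_0,\ldots,X_n$ with transition density $p_\theta(x,y)$, where $\theta\in\Theta\subset\mathbb R^d$ has true value $\theta_0$. The usual tests and confidence sets for $\theta_0$ depend on the distribution of the score

$$
M_n=\sum_{k=1}^n f(X_{k-1},X_k),\qquad f=\partial_\theta\log p_\theta\big|_{\theta=\theta_0}. \tag{1.1}
$$

For a positive recurrent chain the martingale central limit theorem applies to (1.1), and the classical likelihood theory follows [Billingsley (1961)].

Random walks, threshold models with a unit root regime and many critical population models are instead null recurrent. The information in the sample is then proportional to an occupation time $N_n$, which in general remains random after any deterministic rescaling. The martingale central limit theorem and the theorem of Anscombe (1952) do not cover this situation. The innovations that form $M_n$ also determine $N_n$, so the sample size may be correlated with the estimation error.

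The literature handles this by imposing the condition of Darling and Kac (1957),

$$
\mathsf E N_n\sim n^{\beta}L(n),\qquad L\text{ slowly varying}. \tag{1.2}
$$

Under (1.2), mixed normal limits were established by Touati (1987), Chen (2000), Karlsen and Tjøstheim (2001) and, in continuous time, Höpfner and Löcherbach (2003). The condition also underlies the likelihood theory of Höpfner and Zeller (2017) and the bootstrap theory of Fernández (2024). It calls for exact tail asymptotics of the return times. These are seldom available in nonlinear models, and they can fail.

Less is known without (1.2). Chen (1999) and Löcherbach and Loukianova (2008) determine the order of magnitude of additive functionals. Li, Tjøstheim and Gao (2016) prove asymptotic normality of least squares for a general Harris recurrent regressor, with errors that are independent of the whole regressor process. That assumption excludes the dependence present in (1.1). Moreover, regular variation is essentially necessary for limit theorems with a deterministic norming [Darling and Kac (1957), Höpfner and Löcherbach (2003)]. To our knowledge, it has not been settled whether it is also needed for the randomly normed statistics used in practice.

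We show that it is not. For every Harris recurrent process with integrable information, $M_n/\sqrt{N_n}$ is asymptotically normal and asymptotically independent of the rescaled $N_n$. Earlier proofs obtain such independence from a joint limit theorem for the rewards and the lengths of the regeneration cycles [Kasahara (1984), Csáki and Földes (1998)]. Our proof does not identify a limit for the lengths. It uses the fact that deleting two cycles changes the number of cycles before a given time by at most four in mean absolute value, whatever the distribution of the lengths.

As an application we consider a question left by Wei and Winnicki (1990). They found the limit law of their estimator of the immigration mean in a critical branching process in the transient range only. We treat the remaining range, including its boundary.

Section 2 collects the Markov theory. Section 3 states the main results, Section 4 gives applications, and Section 5 concludes. The proofs are in the Appendix.

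## 2. Preliminary results

### 2.1. Markov theory

Let $\{X_t\}$ be a time homogeneous Markov process on a Polish space, with $t\in\{0,1,\ldots\}$ or $t\in[0,\infty)$. In continuous time we assume that it is strong Markov with càdlàg paths. The initial law is arbitrary.

**Definition 2.1.** The process is *Harris recurrent* if there is a nonzero $\sigma$-finite measure such that, from every starting point, the process almost surely spends infinite time in each set of positive measure.

Such a process has a $\sigma$-finite invariant measure $\pi$, unique up to a constant factor, which we fix. In discrete time we write $P$ for the transition kernel and put $\pi_2(dx,dy)=\pi(dx)P(x,dy)$.

An *additive functional* is a finite, adapted, càdlàg process with $A_0=0$ and $A_{t+s}=A_t+A_s\circ\vartheta_t$, where $\vartheta_t$ is the shift. Throughout, $N_t$ is a nondecreasing additive functional with $\mathsf E_\pi N_1=1$. An example is the time spent in a set $D$, divided by $\pi(D)\in(0,\infty)$.

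We use the splitting of Nummelin (1984) for a randomly sampled chain, as in Sigman (1990) and Löcherbach and Loukianova (2008). Let $0=\gamma_0<\gamma_1<\cdots$ be independent of $X$, with i.i.d. increments of mean 2. The increments are geometric on $\{1,2,\ldots\}$ in discrete time and exponential in continuous time. The chain $Y_k=X_{\gamma_k}$ is Harris recurrent with invariant measure $\pi$ [Azéma, Duflo and Revuz (1969), Meyn and Tweedie (2009)].

Its kernel is $K=\sum_{j\ge1}2^{-j}K_1^j$, where $K_1$ is $P$ or the resolvent of rate one. Since $K_1$ has a small set,

$$
K(x,\cdot)\ge\delta\,1_C(x)\,\mu(\cdot)
$$

for some $\delta>0$, some probability $\mu$ and some set $C$ with $0<\pi(C)<\infty$. In particular $\pi\ge\delta\pi(C)\mu$.

Following Mykland, Tierney and Yu (1995), we use independent uniform variables to mark each index $k\ge1$ with probability $r(Y_{k-1},Y_k)$, where $r(x,\cdot)=\delta1_C(x)\,d\mu/dK(x,\cdot)$. Let $\kappa_0<\kappa_1<\cdots$ be the marked indices and put $R_i=\gamma_{\kappa_i}$. For $i\ge1$, the $i$th *cycle* consists of the path, the sampling times and the marks between $R_{i-1}$ and $R_i$. Let $\mathcal G_i$ be the history up to $R_i$.

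Given the history up to $\gamma_{k-1}$, the probability that $k$ is marked and $Y_k\in dy$ equals $\delta1_C(Y_{k-1})\mu(dy)$. Therefore:

**(R)** The process after $R_i$ starts from $\mu$ and is independent of the history up to $\gamma_{\kappa_i-1}$. That history contains $\mathcal G_{i-1}$.

The cycles are thus stationary and one-dependent, hence ergodic. The cycle representation of the invariant measure [Nummelin (1984)] reads

$$
\mathsf E\sum_{\kappa_0\le k<\kappa_1}h(Y_k)=\frac{\pi(h)}{\delta\pi(C)},\qquad h\ge0. \tag{2.1}
$$

Put $c=2/(\delta\pi(C))$. For a nondecreasing additive functional $A$, (2.1) and the ergodic theorem give

$$
\mathsf E(A_{R_1}-A_{R_0})=c\,\mathsf E_\pi A_1,\qquad A_t/N_t\to\mathsf E_\pi A_1\quad\text{a.s.} \tag{2.2}
$$

The value $\infty$ is allowed in (2.2). The statement extends by linearity to differences of integrable functionals.

### 2.2. Examples

**Example 2.1.** Every random walk on $\mathbb R$ whose steps have mean zero and a density is Harris recurrent. The steps need not belong to any domain of attraction.

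**Example 2.2.** Consider the chain on $\{0,1,\ldots\}$ that moves from $x\ge1$ to $x-1$, and from $0$ to $4^j-1$ with probability $2^{-j}$, $j\ge1$. The tail of its return time is of order $n^{-1/2}$ but is not regularly varying, so (1.2) fails.

## 3. Main results

### 3.1. Additive functionals

**Assumption 3.1.** (i) $\{X_t\}$ is Harris recurrent.

(ii) $M$ is an $\mathbb R^d$-valued additive functional such that, for every $t$, $\mathsf E_\pi|M_t|^2<\infty$ and $\mathsf E_xM_t=0$ for $\pi$-almost all $x$.

**Remark 3.1.** Under Assumption 3.1 we have $\mathsf E_\pi M_tM_t^\top=t\Sigma$ for some matrix $\Sigma$. For a sum of the form (1.1), part (ii) says that $\pi_2(|f|^2)<\infty$ and $\int f(x,y)P(x,dy)=0$ almost everywhere. In that case $\Sigma=\pi_2(ff^\top)$.

**Theorem 3.1.** *Let Assumption 3.1 hold. There are constants $a_t\to\infty$, not depending on $M$, $N$ or the initial law, with the following properties.*

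*(a) The variables $N_t/a_t$ are tight in $(0,\infty)$ as $t\to\infty$.*

*(b) As $t\to\infty$,*

$$
M_t/\sqrt{N_t}\ \xrightarrow{d}\ \mathsf N(0,\Sigma). \tag{3.1}
$$

*(c) If $N_t/a_t\xrightarrow{d}\Lambda$ along a sequence of times tending to infinity, then along that sequence the convergence is joint with (3.1), and the two limits are independent.*

The next corollary follows from (2.2) and (3.1). It does not involve $\pi$ or $a_t$.

**Corollary 3.1.** *Suppose that $M_n=\sum_{k\le n}f_k$, with $f_k=f(X_{k-1},X_k)$, satisfies Assumption 3.1 and that $\Sigma$ is nonsingular. Then*

$$
\Big(\sum_{k\le n}f_kf_k^\top\Big)^{-1/2}\sum_{k\le n}f_k\ \xrightarrow{d}\ \mathsf N(0,I_d).
$$

The martingale property can be replaced by the usual conditions on a cycle.

**Theorem 3.2.** *Let $\{X_t\}$ be Harris recurrent, let $M$ be an $\mathbb R^d$-valued additive functional, and put $m_i=M_{R_i}-M_{R_{i-1}}$. Suppose that*

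$$
\mathsf E m_1=0,\qquad \mathsf E\sup_{R_0\le t\le R_1}|M_t-M_{R_0}|^2<\infty. \tag{3.2}
$$

*Then the conclusions of Theorem 3.1 hold with $\Sigma=c^{-1}\mathsf E(m_1m_1^\top+m_1m_2^\top+m_2m_1^\top)$.*

**Remark 3.2.** Under (1.2), $\Lambda$ is a multiple of a Mittag–Leffler variable, and we recover the known mixed normal limits. In general $N_t/a_t$ need not converge in law, but (3.1) still holds along the full sequence.

### 3.2. Minimum contrast and likelihood estimation

Let time be discrete. For a measurable contrast $\rho$, define

$$
L_n(\theta)=\sum_{k=1}^n\rho(\theta;X_{k-1},X_k),
$$

and let $\widehat\theta_n$ be a measurable minimizer of $L_n$ over $\Theta$. Dots denote derivatives in $\theta$.

**Assumption 3.2.** (i) The chain is Harris recurrent. The set $\Theta$ is compact and convex, $\theta_0$ is an interior point, and $\rho$ is twice continuously differentiable in $\theta$.

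(ii) $\int\dot\rho(\theta_0;x,y)P(x,dy)=0$ for $\pi$-almost all $x$, and $\Sigma=\pi_2(\dot\rho(\theta_0)\dot\rho(\theta_0)^\top)$ is finite.

(iii) $\pi_2(\sup_\theta\|\ddot\rho(\theta)\|)<\infty$, and $H=\pi_2(\ddot\rho(\theta_0))$ is positive definite.

(iv) For $\theta\ne\theta_0$,

$$
\mathcal K(\theta):=\pi_2\big(\rho(\theta)-\rho(\theta_0)-(\theta-\theta_0)^\top\dot\rho(\theta_0)\big)>0.
$$

**Remark 3.3.** These are the classical conditions, with the invariant measure in place of a stationary law. For $\rho=-\log p_\theta$, the function $\mathcal K$ is an integrated Kullback–Leibler divergence, so (iv) is identifiability. Recurrence is required only at $\theta_0$.

**Theorem 3.3.** *Let Assumption 3.2 hold.*

*(a) The estimator is consistent, and*

$$
\sqrt{N_n}\,(\widehat\theta_n-\theta_0)\xrightarrow{d}\mathsf N(0,H^{-1}\Sigma H^{-1}).
$$

*Suppose further that $\rho=-\log p_\theta$ and that the information identity $H=\Sigma$ holds.*

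*(b) Let $\Theta_0$ be the intersection of $\Theta$ with an affine subspace of codimension $r$ through $\theta_0$. Then*

$$
2\Big(\min_{\Theta_0}L_n-\min_\Theta L_n\Big)\xrightarrow{d}\chi^2_r .
$$

*(c) Put $\Delta_n=-\dot L_n(\theta_0)/\sqrt{a_n}$ and $J_n=N_n\Sigma/a_n$. Uniformly over bounded sets of $h$,*

$$
L_n(\theta_0)-L_n(\theta_0+h/\sqrt{a_n})=h^\top\Delta_n-\tfrac12h^\top J_nh+o_P(1).
$$

*Every subsequence has a further subsequence along which $(\Delta_n,J_n)\xrightarrow{d}(J^{1/2}Z,J)$. Here $J$ is almost surely positive definite, and $Z\sim\mathsf N(0,I_d)$ is independent of $J$.*

**Remark 3.4.** Part (c) is local asymptotic mixed normality along subsequences. The efficiency theory of Jeganathan (1982) therefore applies along each of them.

## 4. Discussions and extensions

### 4.1. Autoregressions and diffusions

Let $X_k=g(X_{k-1},\theta_0)+e_k$ be Harris recurrent, with i.i.d. innovations of mean zero and variance $\sigma^2$. Take $\rho=\frac12(y-g(x,\theta))^2$. Then $H=\pi(\dot g\dot g^\top)$ and $\Sigma=\sigma^2H$. Under Assumption 3.2, the least squares estimator satisfies

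$$
\sqrt{N_n}(\widehat\theta_n-\theta_0)\xrightarrow{d}\mathsf N(0,\sigma^2H^{-1}).
$$

Next let $dX_t=\{b_0(X_t)+b(X_t)\theta_0\}\,dt+dW_t$ be a Harris recurrent diffusion in any dimension, with $b$ locally bounded. Put $I_t=\int_0^t(b^\top b)(X_s)\,ds$. The maximum likelihood estimator satisfies

$$
I_t(\widehat\theta_t-\theta_0)=\int_0^tb(X_s)^\top dW_s.
$$

If $\pi(b^\top b)$ is finite and nonsingular, Theorem 3.1 and (2.2) give $I_t^{1/2}(\widehat\theta_t-\theta_0)\xrightarrow{d}\mathsf N(0,I_d)$. Nothing beyond recurrence is required of the behaviour of $b_0$ at infinity.

### 4.2. Critical branching processes with immigration

Let $X_0$ be fixed and

$$
X_k=\sum_{j=1}^{X_{k-1}}O_{k,j}+I_k .
$$

The offspring numbers $O_{k,j}$ are i.i.d. with mean $m$ and variance $\sigma^2\in(0,\infty)$. The immigration numbers $I_k$ are i.i.d., independent of the offspring, with mean $\lambda>0$ and variance $b^2<\infty$.

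Put $w_k=1+X_{k-1}$ and $H_n=\sum_{k\le n}w_k^{-1}$. The estimator $(\widetilde m_n,\widetilde\lambda_n)$ of Wei and Winnicki (1990) minimizes $\sum_{k\le n}(X_k-mX_{k-1}-\lambda)^2/w_k$. For $m=1$ and $2\lambda>\sigma^2$ they showed, under moment conditions, that $\sqrt{H_n}(\widetilde\lambda_n-\lambda)\xrightarrow{d}\mathsf N(0,\sigma^2)$. The next theorem covers $2\lambda\le\sigma^2$.

**Theorem 4.1.** *Let $m=1$.*

*(a) If $2\lambda<\sigma^2$, the chain is Harris recurrent, the sums $v_j=\sum_x\pi(x)(1+x)^{-j}$ are finite for $j=1,2$, and*

$$
\sqrt{H_n}\,(\widetilde\lambda_n-\lambda)\xrightarrow{d}\mathsf N\big(0,\ \sigma^2+(b^2-\sigma^2)v_2/v_1\big).
$$

*(b) Let $2\lambda=\sigma^2$, and suppose that offspring and immigration have a finite moment of some order greater than two. Let $W$ be a standard Brownian motion and $T=\inf\{t:W_t-\min_{s\le t}W_s=1\}$. Then*

$$
\Big(\frac{H_n}{(\log n)^2},\ \sqrt{H_n}\,(\widetilde\lambda_n-\lambda)\Big)\xrightarrow{d}\Big(\frac T{\sigma^2},\ \frac{\sigma W_T}{\sqrt T}\Big).
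$$

**Remark 4.1.** The variable $1-W_T$ is standard exponential, so the second limit in (b) is positive with probability $1-e^{-1}$. It is therefore not a centred normal variable. The proof shows that the chain is Harris recurrent with $v_1=\infty$. Thus square integrability under $\pi$ cannot be dropped from Corollary 3.1.

**Remark 4.2.** The square root diffusion has three analogous regimes [Overbeck (1998), Ben Alaya and Kebaier (2012)]. Its boundary case involves the hitting time of an unreflected Brownian motion. The reflection in (b) arises because $\log(1+X_k)$ is bounded below.

## 5. Conclusions

When the information is integrable under the invariant measure, Harris recurrence is the only stability assumption needed for normal and chi-square inference. The tail of the return time determines how fast information accumulates, but it does not affect the limit law of the randomly normed statistics. When the information is not integrable, other limits can occur, as Theorem 4.1(b) shows. We have not classified them.

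## Appendix: Proofs

We begin with two lemmas. Let $(\mathcal G_i)_{i\ge0}$ be a filtration, and let $\tau_1,\tau_2,\ldots$ be i.i.d. with values in $(0,\infty)$. Assume that

$$
\tau_i\text{ is }\mathcal G_i\text{-measurable},\qquad(\tau_j)_{j\ge i+2}\text{ is independent of }\mathcal G_i. \tag{A.1}
$$

Put $\nu=\nu_t=\min\{k:\tau_1+\cdots+\tau_k>t\}$ and $U=U_t=\mathsf E\nu_t$. The renewal function $U_t$ is finite and tends to infinity.

**Lemma A.1.** *(a) For $x>0$, $\mathsf P(\nu\le xU)\le x$ and $\mathsf P(\nu\ge xU)\le1/x$.*

*(b) Let $\varphi$ have Lipschitz constant at most one, and put $F_i=\mathsf E[\varphi(\nu/U)\mid\mathcal G_i]$. Then $\mathsf E|F_i-F_{i-1}|\le8/U$ for every $i\ge1$.*

*Proof.* (a) If $\nu>jk$, each of $j$ disjoint blocks of $k$ terms has sum at most $t$. Hence $\mathsf P(\nu>jk)\le\mathsf P(\nu>k)^j$. Summing over $j$ gives $U\,\mathsf P(\nu\le k)\le k$, which is the first bound. The second is Markov's inequality.

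(b) We use a deletion argument in the spirit of Efron and Stein (1981). Let $\nu^{(i)}$ be the passage time over $t$ of the sequence with $\tau_i$ and $\tau_{i+1}$ removed. This sequence has the same law as the original one, so $\mathsf E\nu^{(i)}=\mathsf E\nu$. Its first $k$ terms have sum at most $\tau_1+\cdots+\tau_{k+2}$, so $\nu\le\nu^{(i)}+2$. Therefore

$$
\mathsf E|\nu-\nu^{(i)}|=2\,\mathsf E(\nu-\nu^{(i)})_+\le4 .
$$

By (A.1), $\varphi(\nu^{(i)}/U)$ has the same conditional expectation given $\mathcal G_i$ as given $\mathcal G_{i-1}$. Both $F_i$ and $F_{i-1}$ are within $4/U$ of this variable in $L^1$. ∎

**Lemma A.2.** *Let $(\xi_i)$ be a stationary ergodic sequence of $(\mathcal G_i)$-martingale differences in $\mathbb R^d$ with finite covariance $\Gamma$, and put $S_k=\xi_1+\cdots+\xi_k$. Let $\nu'_t=\nu_t+o_P(U_t)$ be nonnegative integers. Along any sequence $t\to\infty$ for which $\nu/U\xrightarrow{d}\Lambda$,*

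$$
(S_{\nu'}/\sqrt{\nu'},\ \nu'/U)\xrightarrow{d}(Z,\Lambda),
$$

*where $Z\sim\mathsf N(0,\Gamma)$ is independent of $\Lambda$.*

*Proof.* The process $B^{(t)}(s)=S_{\lfloor Us\rfloor}/\sqrt U$ converges weakly to a Brownian motion $B$ with covariance $\Gamma$ [Billingsley (1968), Theorem 23.1]. Let $(B,\Lambda)$ be any subsequential limit of $(B^{(t)},\nu/U)$. We show that $B$ and $\Lambda$ are independent.

Fix a left continuous $\mathbb R^d$-valued step function $u$ supported in $(0,s_0]$. Put

$$
n=\lfloor s_0U\rfloor,\qquad \zeta_j=\exp\{\mathrm i\,u(j/U)^\top\xi_j/\sqrt U\},\qquad D_k=\prod_{j\le k}\mathsf E[\zeta_j\mid\mathcal G_{j-1}].
$$

The variables $|\xi_j|^2$ and their conditional expectations are uniformly integrable. By the ergodic theorem and the weak law for uniformly integrable martingale differences, the averages of $\mathsf E[\xi_j\xi_j^\top\mid\mathcal G_{j-1}]$ converge to $\Gamma$ in probability. The second order expansion used in the martingale central limit theorem [Hall and Heyde (1980)] then gives

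$$
D_n\xrightarrow{P}e^{-q},\qquad q=\tfrac12\int u(s)^\top\Gamma u(s)\,ds .
$$

Let $c_0=e^{-q}/2$ and $\varrho=\max\{k\le n:|D_k|\ge c_0\}$. Since $|D_k|$ is predictable and nonincreasing, $\varrho$ is a stopping time, and $\mathsf P(\varrho=n)\to1$. The process

$$
E_k=D_{k\wedge\varrho}^{-1}\prod_{j\le k\wedge\varrho}\zeta_j
$$

is a martingale with $E_0=1$ and $|E_k|\le1/c_0$. Its increments satisfy

$$
|E_k-E_{k-1}|\le c_0^{-1}\big|\zeta_k-\mathsf E[\zeta_k\mid\mathcal G_{k-1}]\big|\le\frac{\|u\|_\infty}{c_0\sqrt U}\big(|\xi_k|+\mathsf E[|\xi_k|\mid\mathcal G_{k-1}]\big).
$$

By uniform integrability of the squares, $\sum_{k\le n}\mathsf P(|E_k-E_{k-1}|>\epsilon)\to0$ for every $\epsilon>0$.

Now let $F=\varphi(\nu/U)$, where $|\varphi|\le1$ and $\varphi$ has Lipschitz constant at most one. By orthogonality of martingale increments and Lemma A.1(b),

$$
\begin{aligned}
|\mathsf E[FE_n]-\mathsf EF|&=\Big|\sum_{k\le n}\mathsf E[(F_k-F_{k-1})(E_k-E_{k-1})]\Big|\\
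&\le8s_0\epsilon+\frac4{c_0}\sum_{k\le n}\mathsf P(|E_k-E_{k-1}|>\epsilon).
\end{aligned}
$$

Since $\epsilon$ is arbitrary, the left side tends to zero. Also, $\prod_{j\le n}\zeta_j-e^{-q}E_n$ is bounded and tends to zero in probability. It follows that

$$
\mathsf E\Big[\varphi(\Lambda)\exp\Big(\mathrm i\int u^\top dB\Big)\Big]=e^{-q}\,\mathsf E\varphi(\Lambda).
$$

This proves the independence.

By Lemma A.1(a), $0<\Lambda<\infty$ almost surely. Since $B$ is continuous,

$$
(S_{\nu'}/\sqrt{\nu'},\nu'/U)\xrightarrow{d}(B(\Lambda)/\sqrt\Lambda,\Lambda).
$$

Given $\Lambda$, the first coordinate has law $\mathsf N(0,\Gamma)$. ∎

**Proof of Theorem 3.2.** We use the filtration of Section 2.1. The cycle lengths need not be independent, so we first modify them.

Let $e_i=R_i-\gamma_{\kappa_i-1}$ be the last sampling interval of the $i$th cycle. This interval starts with the process in $C$, so (2.1) gives $0<\bar e:=\mathsf Ee_1\le2/\delta$. Define

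$$
\tau_i=R_i-R_{i-1}-e_i+\bar e .
$$

This variable is determined by the process after $R_{i-1}$. It is also determined by the history up to $\gamma_{\kappa_i-1}$. By (R), the $\tau_i$ are i.i.d. and satisfy (A.1). Put $a_t=cU_t$.

Let $\nu'=\min\{i:R_i>t\}$. By the ergodic theorem, $R_i-(\tau_1+\cdots+\tau_i)=o(i)$ almost surely. Since $\tau_i\ge\bar e$ and $\nu=O_P(U)$, we get $\nu'=\nu+o_P(U)$. By (2.2) and the ergodic theorem, $N_{R_i}/i\to c$. Monotonicity of $N$ then gives

$$
N_t/\nu'\to c\quad\text{a.s.} \tag{A.2}
$$

Together with Lemma A.1(a), this proves conclusion (a).

Next put $h_i=\mathsf E[m_{i+1}\mid\mathcal G_i]$. This is a centred, square integrable function of $X_{R_i}$, and it is independent of $\mathcal G_{i-1}$ by (R). Hence

$$
\xi_i=m_i+h_i-h_{i-1}
$$

is a stationary ergodic sequence of martingale differences. Its partial sums differ from those of $(m_i)$ by a term bounded in $L^2$. Since $(m_i)$ is one-dependent, the covariance of $\xi_i$ is $\Gamma=c\Sigma$.

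The maximum of $O(U)$ identically distributed square integrable variables is $o_P(\sqrt U)$. We apply this to the $h_i$ and to the oscillations of $M$ over the cycles, using (3.2). Since $M_{R_0}$ is finite,

$$
M_t=S_{\nu'}+o_P(\sqrt U).
$$

Lemma A.2 and (A.2) now give conclusion (c). By (a), every sequence of times has a subsequence to which (c) applies. The limit of $M_t/\sqrt{N_t}$ is $\mathsf N(0,\Sigma)$ along each of them, which proves (b). ∎

**Proof of Theorem 3.1.** Since $\mu$ is bounded by a multiple of $\pi$, $M$ is a square integrable martingale under $\mathsf P_\mu$. It remains a martingale when the sampling times and the marking variables, which are independent of $X$, are added to the filtration. The first marked time is then a stopping time.

Let $v(x)=\mathsf E_xM_{\gamma_1}M_{\gamma_1}^\top$, so that $\pi(v)=2\Sigma$. By (2.1), the martingale stopped at the first marked time is bounded in $L^2$. Hence $\mathsf Em_1m_1^\top=c\Sigma$ and $\mathsf E[m_i\mid\mathcal G_{i-1}]=0$, and Doob's inequality gives (3.2). The cross terms in Theorem 3.2 vanish, and the result follows. ∎

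**Proof of Theorem 3.3.** Put $M_n=-\dot L_n(\theta_0)$. By Theorem 3.1, $Z_n:=M_n/\sqrt{N_n}\xrightarrow{d}\mathsf N(0,\Sigma)$.

We need a uniform ratio limit theorem, of the kind in Lemma A.1(a) of Li, Tjøstheim and Gao (2016):

$$
\sup_{\theta\in\Theta}\big\|\ddot L_n(\theta)/N_n-\pi_2(\ddot\rho(\theta))\big\|\to0\quad\text{a.s.} \tag{A.3}
$$

To prove it, apply (2.2) at the points of a finite $\epsilon$-net of $\Theta$ and to the function $\sup_{|\theta-\theta'|\le\epsilon}\|\ddot\rho(\theta)-\ddot\rho(\theta')\|$. The $\pi_2$-integral of this function tends to zero with $\epsilon$, by dominated convergence.

Since $M_n/N_n\to0$ in probability, Taylor's formula and (A.3) show that $(L_n(\theta)-L_n(\theta_0))/N_n\to\mathcal K(\theta)$ uniformly in probability. The limit is continuous and has its unique minimum at $\theta_0$, so $\widehat\theta_n$ is consistent. Expanding the equation $\dot L_n(\widehat\theta_n)=0$ and using (A.3) gives

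$$
\sqrt{N_n}(\widehat\theta_n-\theta_0)=H^{-1}Z_n+o_P(1).
$$

This proves (a). Uniformly over bounded sets of $h$, we also have

$$
L_n(\theta_0)-L_n(\theta_0+h/\sqrt{N_n})=h^\top Z_n-\tfrac12h^\top Hh+o_P(1). \tag{A.4}
$$

The argument for (a) applies equally to the minimizer over $\Theta_0$. When $H=\Sigma$, maximizing (A.4) over the two parameter sets shows that the statistic in (b) equals $|\Pi\Sigma^{-1/2}Z_n|^2+o_P(1)$, where $\Pi$ is an orthogonal projection of rank $r$. This proves (b). Part (c) follows from (A.4) and parts (a) and (c) of Theorem 3.1. ∎

**Proof of Theorem 4.1.** *Step 1: reduction to a martingale.* Put

$$
\varepsilon_k=X_k-X_{k-1}-\lambda,\qquad M_n=\sum_{k\le n}\varepsilon_k/w_k,\qquad G_n=\sum_{k\le n}w_k.
$$

Given $X_{k-1}=x$, the variable $\varepsilon_k$ has mean zero and variance $\sigma^2x+b^2$.

By Wei and Winnicki (1989), $X_{\lfloor n\cdot\rfloor}/n$ converges weakly to the diffusion $dY=\lambda\,dt+\sigma\sqrt Y\,dW$ started at zero. Hence $G_n/n^2$ and $\max_{k\le n}X_k/n$ are tight in $(0,\infty)$, and $\sum_{k\le n}\varepsilon_k=O_P(n)$.

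Write $d_n=(\widetilde\lambda_n-\lambda)-(\widetilde m_n-1)$. The normal equations give

$$
d_n=\frac{M_n-n\sum\varepsilon_k/G_n}{H_n-n^2/G_n},\qquad\widetilde m_n-1=\frac{\sum\varepsilon_k-nd_n}{G_n}.
$$

We show below that $H_n\to\infty$ and $M_n=O_P(\sqrt{H_n})$. Since $H_n\le n$, it then follows that

$$
\sqrt{H_n}(\widetilde\lambda_n-\lambda)=M_n/\sqrt{H_n}+o_P(1). \tag{A.5}
$$

*Step 2: proof of (a).* Let $x_0$ be the smallest possible value of $I_k$. The offspring law charges zero, so $x_0$ can be reached in one step from every state. The set $S$ of states reachable from $x_0$ is unbounded.

We use the following drift criterion [Meyn and Tweedie (2009), Chapters 9 and 14]. Suppose that $V$ tends to infinity, $PV$ is finite, and $PV-V\le-g$ off a finite set, where $g\ge0$. Then the chain is Harris recurrent and $\pi(g)<\infty$.

Put $Z_k=\log(1+X_k)$ and $u_k=(\varepsilon_k+\lambda)/w_k$, so that $Z_k-Z_{k-1}=\log(1+u_k)$. Given $w_k=w$, the variables $wu_k^2$ are uniformly integrable in $w$, because the summands have finite variance. Thus, for each $\epsilon>0$,

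$$
\mathsf E[u_k\mid w]=\lambda/w,\qquad w\,\mathsf E[u_k^2;|u_k|\le\epsilon\mid w]\to\sigma^2\quad(w\to\infty). \tag{A.6}
$$

For small $\epsilon$ and all $u>-1$ we have $\log(1+u)\le u-\frac12(1-\epsilon)u^21_{\{|u|\le\epsilon\}}$. If $2\lambda<\sigma^2$, the criterion therefore applies with $V(x)=\log(1+x)$ and $g(x)$ a positive multiple of $1/(1+x)$. So $v_1<\infty$.

The martingale $M$ then satisfies Assumption 3.1 with $\Sigma=\sigma^2v_1+(b^2-\sigma^2)v_2$. Theorem 3.1 with $N_n=H_n/v_1$, together with (A.5), proves (a).

*Step 3: the invariant measure at the boundary.* Let $2\lambda=\sigma^2$, with finite moments of order $p\in(2,3]$. Rosenthal's inequality gives $\mathsf E[|u_k|^p\mid w]=O(w^{-p/2})$. Since $1+u_k\ge1/w$, both

$$
|\log(1+u_k)-u_k+u_k^2/2|\quad\text{and}\quad(\log(1+u_k)-u_k)^2
$$

are bounded by a constant multiple of $(1+\log w)^2|u_k|^p$. The terms of order $1/w$ in the drift of $Z$ cancel. With $\eta=(p-2)/4$, we obtain

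$$
Z_k=Z_0+M_k+M'_k+Q_k,\qquad Q_k=\sum_{j\le k}\psi(X_{j-1}). \tag{A.7}
$$

Here $\psi(x)=O((1+x)^{-1-\eta})$, and $M'$ is a martingale with conditional variances $O(w_k^{-1-\eta})$.

By convexity and (A.6), the drift of $(1+x)^{-\eta/2}$ is at least a positive multiple of $(1+x)^{-1-\eta/2}$ for large $x$. Put $V_\pm(x)=\log(1+x)\pm(1+x)^{-\eta/2}$. Then, for some $c_1>0$ and off a finite set $C_1\ni x_0$,

$$
\pm(PV_\pm-V_\pm)(x)\ge c_1(1+x)^{-1-\eta/2}.
$$

The drift criterion for $V_-$ gives Harris recurrence and $\pi((1+x)^{-1-\eta})<\infty$.

Let $\tau$ be the first positive time at which the chain is at $x_0$, and put $\bar q=\mathsf E_{x_0}Q_\tau$. Stopping (A.7) at $k\wedge\tau$ and using dominated convergence gives

$$
\bar q=\lim_{k\to\infty}\mathsf E_{x_0}[Z_k;\tau>k]\ge0 .
$$

Suppose that $\bar q=0$. By the Markov property, $\mathsf E_x[Z_k;\tau>k]\to0$ for every $x\in S$. The process $V_+(X_k)$ is a submartingale until it enters $C_1$. Hence $V_+(x)\le\max_{C_1}V_+$ for all $x\in S$, which is impossible because $S$ is unbounded. So $\bar q>0$.

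If $v_1$ were finite, $M+M'$ stopped at $\tau$ would be bounded in $L^2$ under $\mathsf P_{x_0}$. Taking expectations in (A.7) at time $\tau$ would then give $\bar q=0$. Thus $v_1=\infty$, and (2.2) yields

$$
H_k\to\infty,\qquad H_k^{-1}\sum_{j\le k}w_j^{-1-\eta}\to0\quad\text{a.s.} \tag{A.8}
$$

*Step 4: proof of (b).* Put $\ell=\log n$ and $k(s)=\min\{k:H_k\ge\ell^2s\}$. By (A.8), the bracket of $M$ at $k(s)$ is $\sigma^2\ell^2s(1+o(1))$. The sum of the conditional $p$th absolute moments of its increments up to $k(s)$ is $O(\ell^2)=o(\ell^p)$. The functional martingale central limit theorem gives

$$
M_{k(\cdot)}/\ell\Rightarrow\sigma W .
$$

By (A.8) and Lenglart's inequality, $\max_{k\le k(s)}|M'_k|=o_P(\ell)$.

Let $A_k$ be the number of visits to $x_0$ up to time $k$. By the ratio limit theorem, $Q_k=\bar qA_k+o(A_k)$ almost surely. Evaluating (A.7) at the last visit before $k(s)$ and using $\bar q>0$ shows that $A_{k(s)}=O_P(\ell)$. Therefore, uniformly in $k\le k(s)$,

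$$
Z_k=M_k+\bar qA_k+o_P(\ell).
$$

Since $Z\ge0$, we have $M_j\ge-\bar qA_k-o_P(\ell)$ for all $j\le k$. Equality holds, up to $o_P(\ell)$, at the last visit to $x_0$, or at $j=0$ if there has been no visit. Hence

$$
Z_k=M_k-\min_{j\le k}M_j+o_P(\ell)\quad\text{uniformly in }k\le k(s). \tag{A.9}
$$

By Step 1, $\max_{k\le n}Z_k/\ell\to1$ in probability. So, for each $\epsilon>0$ and with probability tending to one, $n$ lies between the passage times of $Z$ over $(1-\epsilon)\ell$ and $(1+\epsilon)\ell$.

The passage time of $\sigma(W_t-\min_{s\le t}W_s)$ over level $y$ is almost surely continuous at $y=1$. Call its value there $T'$. By (A.9),

$$
(H_n/\ell^2,\ M_n/\ell)\xrightarrow{d}(T',\sigma W_{T'}).
$$

By Brownian scaling, this limit has the law of $(T/\sigma^2,W_T)$. Equation (A.5) completes the proof. ∎
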